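\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof that acute tetrahedra tile space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Eppstein, Sullivan and \"Ung\"or
that space has a face-to-face tiling by acute tetrahedra. We slice the
four-dimensional cubic grid by a hyperplane and subdivide the cells. All
dihedral angles lie between $60^\circ$ and $75^\circ$, and the only numerical
fact used is $70^\circ<\arccos\frac13<72^\circ$. The same subdivision also
triangulates a slab.
\end{abstract}

\section{Problem definition}

A tiling of space by well-shaped tetrahedra is a natural starting point for
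mesh generation. Here we judge shape by the largest dihedral angle.

\begin{definition}
A locally finite tiling by convex polyhedra is \emph{face-to-face} if any two
tiles that meet do so in a common vertex, edge or facet. It is a
\emph{triangulation} if, in addition, every tile is a tetrahedron. We call a
tetrahedron or a triangulation \emph{acute} when every dihedral angle in it is
strictly below $90^\circ$.
\end{definition}

\begin{problem}\label{pro:space}
Find an acute triangulation of $\R^3$, with a proof that can be checked in full
by hand.
\end{problem}

The existence of such a triangulation is the main theorem of Eppstein, Sullivan
and \"Ung\"or~\cite{ESU}. Our contribution is a simpler proof. The
triangulation it produces is the one called C15 in their paper.

Sections~\ref{sec:motivation} and~\ref{sec:background} describe what is saved
and what is borrowed. Section~\ref{sec:test} gives an acuteness test, needed
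only for slabs. The whole proof of the main theorem is
Section~\ref{sec:space}, which can be read by itself. Slabs are treated in
Section~\ref{sec:slab}, and Section~\ref{sec:eval} records the exact angles.

\section{Motivation}\label{sec:motivation}

A proof must show that the tetrahedra fit together and that they are acute. The
space tilings of~\cite{ESU} are specified as Delaunay triangulations of
periodic point sets, and their extreme angles are reported in a numerical
table. To confirm one of them from that description, a reader has to find the
Delaunay tetrahedra, check that their circumspheres are empty and that none has
been missed, and then compute the angles of each shape.

We avoid these tasks. Our tiles fit together because the cubes of a grid do.
Their angles come from the dihedral angle of the regular tetrahedron by
addition and subtraction, apart from one inner product.

\section{Background}\label{sec:background}

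\subsection{Acute triangulations in three dimensions}

Following a conference paper of \"Ung\"or~\cite{U}, Eppstein, Sullivan and
\"Ung\"or~\cite{ESU} obtained acute triangulations of space from the
close-packed alloy structures of Frank and Kasper~\cite{FK}, and from an
arrangement of icosahedra. The largest angles they list include $77.07^\circ$
for the structure Z and $74.20^\circ$ for C15. They also filled a slab, in eight
steps, with largest angle $87.70^\circ$. The subject is surveyed
in~\cite{BKKS}.

Both existence results also follow, by reflection, from the later acute
triangulations of the cube. VanderZee, Hirani, Zharnitsky and Guoy~\cite{VHZG}
use $1370$ tetrahedra, and Kopczy\'nski, Pak and Przytycki~\cite{KPP} use
$2715$. Each of these constructions relies on a computer.

\subsection{Tilings by truncated tetrahedra}

Our ingredients are classical. Regular tetrahedra and truncated tetrahedra form
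one of the uniform tilings of space~\cite{G}, often called the quarter cubic
honeycomb. Both solids are familiar as diagonal sections of the
four-dimensional cube. Crystallographers have long described C15 through this
honeycomb, with an atom at each vertex and at the center of each truncated
tetrahedron (the \emph{Friauf polyhedron}). We use this picture to replace the
Delaunay and angle computations, and we prove the facts about it that we need.

\section{Symmetric Tetrahedra}\label{sec:test}

When a tetrahedron has a mirror plane, its acuteness can be read off in that
plane. The formulas below are standard trigonometry.

\begin{lemma}\label{lem:mirror}
Let $abcc'$ be a tetrahedron with $|ac|=|ac'|$ and $|bc|=|bc'|$. Let $m$ be the
midpoint of $cc'$, let $h=|cm|$, and let $d$ be the distance from $m$ to the
line $ab$. The tetrahedron is acute if and only if $\triangle abm$ is acute and
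$h<d$.
\end{lemma}

\begin{proof}
The edge $cc'$ is perpendicular to the plane $abm$; let $e$ be a unit vector
along it. Let $n_{ab},n_{am},n_{bm}$ be the outward unit normals of the sides of
$\triangle abm$ in that plane, and put $\theta=\arctan(h/d)$. The facets of the
tetrahedron have outward unit normals $n_{am}$, $n_{bm}$ and
$n_{ab}\sin\theta\pm e\cos\theta$. Taking negatives of inner products, we find
that the cosines of its dihedral angles are
\begin{equation}\label{eq:cos}
\cos2\theta,\qquad \cos\angle amb,\qquad
\sin\theta\cos\angle mab,\qquad \sin\theta\cos\angle mba,
\end{equation}
the last two occurring twice. All are positive exactly under the stated
conditions.
\end{proof}

\section{Constructions}

\subsection{A Triangulation of Space}\label{sec:space}

Let $\alpha=\arccos\frac13$ be the dihedral angle of the regular tetrahedron, so
that $70^\circ<\alpha<72^\circ$. The construction has three steps.

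\begin{enumerate}
\item \emph{Slice.}
Tile $\R^4$ by the cubes $2k+[0,2]^4$, $k\in\mathbb{Z}^4$, and intersect them
with the hyperplane $x_1+x_2+x_3+x_4=1$, which is a Euclidean three-space. The
cubes meet face-to-face, so their slices do too. Each nonempty slice is a
translate of
\[
K_s=\{x\in[0,2]^4: x_1+x_2+x_3+x_4=s\},\qquad s\in\{1,3,5,7\},
\]
and the map $x_i\mapsto2-x_i$ shows that $K_s$ is congruent to $K_{8-s}$. The
cell $K_1$ is a regular tetrahedron. The cell $K_3$ is the regular tetrahedron
$\{x\ge0,\ \sum x_i=3\}$ with its corners $x_i>2$ cut off, a third of the way
along each edge. This \emph{truncated tetrahedron} has two regular hexagons and
one equilateral triangle at every vertex. Its dihedral angles are $\alpha$
between two hexagons and $180^\circ-\alpha$ between a hexagon and a triangle.

\item \emph{Cone.}
Cut each truncated tetrahedron into the pyramids joining its center to its
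facets. By threefold symmetry, the apex of each pyramid lies directly over the
center of its base. Call the new edges \emph{spokes}.

\item \emph{Split.}
A tetrahedron has no hexagonal facet, so every hexagon is now the common base of
two congruent pyramids. Recut their union into six \emph{sectors} around its
axis: these are the tetrahedra spanned by the two apexes and one side of the
hexagon.
\end{enumerate}

Steps 2 and 3 subdivide polyhedra without cutting any of their boundary facets,
so the tiling remains face-to-face. It now consists of regular tetrahedra,
sectors and triangular pyramids. The regular tetrahedra have all angles equal to
$\alpha$. We find the other angles in turn.

\medskip\noindent\emph{Sectors.}
In a truncated tetrahedron, the plane through the center and an edge between two
hexagons is a mirror, so it bisects the angle $\alpha$ there. A hexagonal
pyramid therefore has angle $\alpha/2$ along that base edge, and by its sixfold
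symmetry along every base edge. So a sector has angle $60^\circ$ along the axis
and $\alpha/2+\alpha/2=\alpha$ along the side of the hexagon. By symmetry, its
angles along its four spokes have a common value $\gamma$.

\medskip\noindent\emph{Triangular pyramids.}
Along each base edge, a triangular pyramid shares the angle $180^\circ-\alpha$
with a hexagonal pyramid. Its own angle there is thus
\[
\beta=180^\circ-\tfrac32\alpha,\qquad\text{so}\qquad 72^\circ<\beta<75^\circ.
\]
The outward unit normals of its three sloping facets have component $\cos\beta$
along its axis. Their components across the axis have length $\sin\beta$ and are
$120^\circ$ apart. Hence its angle $\delta$ along each spoke satisfies
\[
\cos\delta=\tfrac12\sin^2\beta-\cos^2\beta=\tfrac12(1-3\cos^2\beta).
\]
Since $\alpha<\beta<90^\circ$, we have $0<\cos\beta<\frac13$. This gives
$\frac13<\cos\delta<\frac12$, that is, $60^\circ<\delta<\alpha$.

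\medskip\noindent\emph{Around a spoke.}
After Step 2, a spoke is surrounded by one triangular and two hexagonal
pyramids. After Step 3, it is surrounded by one triangular pyramid and four
sectors. Therefore
\[
\delta+4\gamma=360^\circ,\qquad\text{so}\qquad 72^\circ<\gamma<75^\circ.
\]

Every dihedral angle is one of $60^\circ,\alpha,\beta,\gamma,\delta$, and we
have proved the main theorem.

\begin{theorem}\label{thm:main}
Euclidean three-space has an acute triangulation. Its dihedral angles can all be
taken in the interval $[60^\circ,75^\circ)$. \qed
\end{theorem}

\subsection{A Triangulation of a Slab}\label{sec:slab}

Coning and splitting also recover the slab triangulation of~\cite{ESU}, here
with different proportions. By scaling, it is enough to treat
$\R^2\times[0,14]$.

Tile the plane by regular hexagons of side $4$. We write $p$ for the center of a
hexagon, $q$ for a corner and $r$ for the midpoint of a side, so that
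$|pq|=4$, $|qr|=2$ and $|pr|=2\sqrt3$. Primes denote neighboring points of the
same kind, and a subscript lifts a point to that height. The points $p$ are the
vertices of a grid of equilateral triangles, whose centers are the points $q$.

\begin{enumerate}
\item
Between heights $0$ and $4$, take the pyramid joining each $p_0$ to its hexagon
at height $4$, the tetrahedron $p_0p'_0p''_0q_4$ for each grid triangle, and the
tetrahedron $p_0p'_0q_4q'_4$ for each pair of crossing edges $pp'$, $qq'$. Their
sections at height $4t$, for $0<t<1$, are the hexagons scaled about their
centers by $t$, the triangles scaled about their centers by $1-t$, and the
rectangles between these. The sections tile the plane edge-to-edge, with
vertices $(1-t)p+tq$, so the cells fill this layer face-to-face.

\item
Between heights $4$ and $7$, take the prism over each hexagon and cut off its
six upper corners $q_4q_7r_7r'_7$. This leaves an antiprism, bounded by two
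regular hexagons and twelve triangles of the forms $q_4q'_4r_7$ and
$q_4r_7r'_7$. Merge the three corners above each $q$ into the tetrahedron
$q_4r_7r'_7r''_7$.

\item
Cone each antiprism from its interior point $p_5$, and reflect everything in the
plane at height $7$. Each hexagon, at height $4$, $7$ or $10$, now separates two
pyramids with apexes on its axis. Split their union into six sectors.
\end{enumerate}

The result is a triangulation of the slab with seven shapes, each having a
vertical mirror plane. Table~\ref{tab:slab} lists them in the notation of
Lemma~\ref{lem:mirror}. In every row $h^2<d^2$, and each squared side of
$\triangle abm$ is less than the sum of the other two. So all seven are acute.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|c|c|c|}
\hline
$a,\ b,\ cc'$ & $a,\ b,\ m$ in the mirror plane & $|ab|^2,|am|^2,|bm|^2$
 & $h^2$ & $d^2$\\
\hline\hline
$p_0,\ q_4,\ p'_0p''_0$ & $(0,0),\ (4,4),\ (6,0)$ & $32,36,20$ & $12$ & $18$\\
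$q_4,\ q'_4,\ p_0p'_0$ & $(0,4),\ (4,4),\ (2,0)$ & $16,20,20$ & $12$ & $16$\\
$q_4,\ r_7,\ r'_7r''_7$ & $(0,4),\ (-2,7),\ (1,7)$ & $13,10,9$ & $3$ & $81/13$\\
$p_5,\ r_7,\ q_4q'_4$ & $(0,5),\ (2\sqrt3,7),\ (2\sqrt3,4)$ & $16,13,9$ & $4$ & $27/4$\\
$p_5,\ q_4,\ r_7r'_7$ & $(0,5),\ (4,4),\ (3,7)$ & $17,13,10$ & $3$ & $121/17$\\
$p_0,\ p_5,\ q_4q'_4$ & $(0,0),\ (0,5),\ (2\sqrt3,4)$ & $25,28,13$ & $4$ & $12$\\
$p_5,\ p_9,\ r_7r'_7$ & $(0,5),\ (0,9),\ (3,7)$ & $16,13,13$ & $3$ & $9$\\
\hline
\end{tabular}
\caption{The tetrahedra of the slab. Coordinates give horizontal position and
height.}
\label{tab:slab}
\end{table}

\begin{theorem}
The region between any two parallel planes has an acute triangulation. \qed
\end{theorem}

\section{Evaluation of the angles}\label{sec:eval}

The proofs did not need exact values, but they supply them. In
Section~\ref{sec:space} we get $\cos\beta=\sqrt6/9$ and $\cos\delta=7/18$,
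which give Table~\ref{tab:space}. The largest angle is
$\beta\approx74.207^\circ$. This matches the entry for C15 in~\cite{ESU}, the
best of the values listed there.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|}
\hline
Tile & Dihedral angles\\
\hline\hline
Regular tetrahedron & $\alpha\approx70.53^\circ$ (six times)\\
Sector & $60^\circ$, $\alpha$, and $\gamma\approx73.22^\circ$ (four times)\\
Triangular pyramid & $\delta\approx67.11^\circ$ and $\beta\approx74.21^\circ$
 (three times each)\\
\hline
\end{tabular}
\caption{The three tiles of Theorem~\ref{thm:main}.}
\label{tab:space}
\end{table}

For the slab, the smallest of the cosines~\eqref{eq:cos} is $1/(2\sqrt{13})$,
from the sixth row of Table~\ref{tab:slab}. Our proportions thus lower the
largest angle from $87.70^\circ$ to about $82.03^\circ$.

Our argument does not settle the following two questions from~\cite{ESU}.
\begin{enumerate}
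\item How small can the largest dihedral angle in a triangulation of space be?
In particular, can it be less than $180^\circ-\frac32\alpha$?
\item Theorem~\ref{thm:main} uses three shapes of acute tetrahedra. Can one
shape suffice?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BKKS}
J.~Brandts, S.~Korotov, M.~K\v{r}\'{\i}\v{z}ek and J.~\v{S}olc.
On nonobtuse simplicial partitions.
\emph{SIAM Review} 51 (2009), 317--335.

\bibitem{ESU}
D.~Eppstein, J.~M. Sullivan and A.~\"Ung\"or.
Tiling space and slabs with acute tetrahedra.
\emph{Comput. Geom.} 27 (2004), 237--255.
Numerical values are quoted from arXiv:cs/0302027.

\bibitem{FK}
F.~C. Frank and J.~S. Kasper.
Complex alloy structures regarded as sphere packings, I and II.
\emph{Acta Cryst.} 11 (1958), 184--190, and 12 (1959), 483--499.

\bibitem{G}
B.~Gr\"unbaum.
Uniform tilings of 3-space.
\emph{Geombinatorics} 4 (1994), 49--56.

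\bibitem{KPP}
E.~Kopczy\'nski, I.~Pak and P.~Przytycki.
Acute triangulations of polyhedra and $\R^n$.
\emph{Combinatorica} 32 (2012), 85--110. arXiv:0909.3706.

\bibitem{U}
A.~\"Ung\"or.
Tiling 3D Euclidean space with acute tetrahedra.
\emph{Proc. 13th Canadian Conference on Computational Geometry}, 2001.

\bibitem{VHZG}
E.~VanderZee, A.~N. Hirani, V.~Zharnitsky and D.~Guoy.
A dihedral acute triangulation of the cube.
\emph{Comput. Geom.} 43 (2010), 445--452. arXiv:0905.3715.

\end{thebibliography}

\end{document}
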